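\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}{\bs m}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bh}{\bs h}
\newcommand{\bU}{\bs U}
\newcommand{\bphi}{\bs\phi}
\newcommand{\bpsi}{\bs\psi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
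\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{Periodic ground states in a Ginzburg-Landau model\\ for a chiral magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove crystallization in a planar Ginzburg-Landau model for chiral magnets with easy-plane anisotropy. For every strength of the anisotropy and all temperatures slightly below the ordering temperature, the energy per unit area has exactly one minimizer up to euclidean motions, among periodic fields with cells of arbitrary size and shape. As the anisotropy grows, this minimizer is a helix, a rectangular vortex-antivortex lattice, a square vortex-antivortex lattice, and finally a constant. It also minimizes the energy under compactly supported perturbations of any amplitude. For weak anisotropy the helix is the ground state at all temperatures below the ordering temperature.
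\end{abstract}

\section{Introduction and main results}

In magnets without a center of inversion, the Dzyaloshinskii-Moriya interaction favors twisted magnetizations. Close to the ordering temperature the modulus of the magnetization is soft, and helices compete with doubly periodic arrays of vortices and half-skyrmions \cite{RBP}. Square arrays of this kind have been computed for easy-plane magnets \cite{LSB} and observed in experiments \cite{Yu}. We ask which pattern has the least energy when neither a symmetry nor a period is prescribed.

We work with the model of Li and Melcher \cite{LM}. The energy density of a field $\m=(m,m_3):\R^2\to\R^3$ is
\begin{equation}\label{eq:density}
e(\m)=\frac12|\nabla\m|^2+\kappa\,\m\cdot(\nabla\times\m)+\frac\lambda2|\m|^2+\frac\alpha4|\m|^4+\frac\beta2m_3^2 ,
\end{equation}
where $\nabla\times\m=(-\nabla^\perp m_3,\nabla^\perp\cdot m)$ and $\nabla^\perp=(-\del_2,\del_1)$. Throughout, $\kappa,\alpha>0$ and $\beta\ge0$, and $\lambda\in\R$ is the reduced temperature. For a lattice $\Lambda\subset\R^2$ let $H^1_\Lambda$ be the space of $\Lambda$-periodic fields in $H^1_{\rm loc}$. We write $\av{\cdot}$ for the mean of a periodic function and set
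\[
E_\Lambda(\m)=\av{e(\m)},\qquad e_*=\inf_\Lambda\ \min_{\m\in H^1_\Lambda}E_\Lambda(\m).
\]
The infimum is over all lattices. A \emph{ground state} is a periodic field with mean energy $e_*$. Since cells may be arbitrarily large, the competitors include polycrystals, lattices with defects and approximants of quasicrystals.

\paragraph{Euclidean symmetry.}
The energy is invariant under translations and under
\begin{equation}\label{eq:action}
\m(x)\mapsto \diag(R,\det R)\,\m(R^Tx),\qquad R\in O(2).
\end{equation}
Rotations and reflections of fields always refer to this action. We call a field \emph{even} if it is fixed by the rotation through $\pi$.

\medskip
Li and Melcher \cite{LM} showed that the minimizer is zero for $\lambda>\kappa^2$, and that it is a helix for $\lambda<\kappa^2$ and $\beta=0$. For general $\beta$ they constructed helical, vortex-antivortex and skyrmion solutions which bifurcate from zero on a given lattice. In a range of parameters they proved that the square vortex-antivortex solution is linearly stable under perturbations with its own periods, see also \cite{Li}. They left open both the energy minimizers for $\beta>0$ and the stability under general perturbations.

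The relevant parameters are
\[
b=\frac{\beta}{4\kappa^2},\qquad \lambda_c=\kappa^2(1-b)_+^2 .
\]
The homogeneous phases are elementary (Lemma \ref{la:frank}). For $\lambda\ge\lambda_c$ the only ground state is zero. For $b\ge1$ and $\lambda<0$ the ground states are the horizontal constants with $|\m|^2=-\lambda/\alpha$. In the remaining case $b<1$, $\lambda<\lambda_c$ we put
\[
k_c=\kappa\sqrt{1-b^2},\qquad A=\sqrt{\frac{1+b}{1-b}},\qquad \delta=\frac{\lambda_c-\lambda}{k_c^2}.
\]

\begin{theorem}\label{thm:main}
There are a constant $c_0>0$ and functions $b_\pm$, analytic near $\delta=0$, with
\[
b_\pm(\delta)=\frac12+\frac{29}{576}\,\delta+O(\delta^2),\qquad b_+(\delta)-b_-(\delta)=c_0\delta^2+O(\delta^3),
\]
such that the following holds. For every $\bar b<1$ there is $\delta_0>0$ such that, for $0\le b\le\bar b$ and $0<\delta\le\delta_0$, a ground state exists and is unique up to rotations and translations. It has the form
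\[
\m_*(x)=\sqrt{\frac{\lambda_c-\lambda}{\alpha}}\;\bu_*(k_ck_1x_1,k_ck_2x_2),\qquad k_1,k_2=1+O(\delta),
\]
where $\bu_*$ is $2\pi$-periodic in each variable and
\[
\bu_*(y)=B_1\,(0,-A\sin y_1,\cos y_1)+B_2\,(A\sin y_2,0,\cos y_2)+O(\delta).
\]
\begin{enumerate}[(i)]
\item If $b\le b_-(\delta)$, then $\m_*$ is a helix: $B_1>B_2=0$, and $\bu_*$ depends only on $y_1$.
\item If $b_-(\delta)<b<b_+(\delta)$, then $\m_*$ is a rectangular vortex-antivortex lattice: $B_1>B_2>0$ and $k_1>k_2$.
\item If $b\ge b_+(\delta)$, then $\m_*$ is a square vortex-antivortex lattice: $B_1=B_2>0$ and $k_1=k_2$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:estar}
e_*=-\frac{(\lambda_c-\lambda)^2}{\alpha}\;\frac{1+O(\delta)}{4+b^2+\min\{b,1-b\}^2}.
\end{equation}
\end{theorem}

The states in (i) and (iii) are the patterns of \cite{LM}, taken at the lattice constant of least energy. When $k_c=1$, the value $b=\frac12$ is the stability threshold $\beta=4\kappa/\sqrt3$ found there. The narrow phase (ii), for which $c_0\approx0.028$, joins the two patterns continuously. It is not among the branches of \cite{LM}.

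For weak anisotropy no restriction on the temperature is needed.

\begin{theorem}\label{thm:helix}
There is a universal $b_1>0$ such that, for $0\le b\le b_1$ and every $\lambda<\lambda_c$, a ground state exists and is unique up to rotations and translations. It is a helix, in the sense that it is a nonconstant periodic function of one coordinate.
\end{theorem}

\begin{corollary}\label{cor:stability}
Let $\m_*$ be a ground state from Theorem \ref{thm:main} or \ref{thm:helix}.
\begin{enumerate}[(i)]
\item For every compactly supported $\bphi\in H^1(\R^2;\R^3)\setminus\{0\}$,
\[
\int_{\R^2}\big(e(\m_*+\bphi)-e(\m_*)\big)\dif x>0 .
\]
In particular, the linearized Euler-Lagrange operator at $\m_*$ is non-negative on $L^2(\R^2;\R^3)$.
\item With free boundary conditions, $\min_{\m}\int_{(0,R)^2}e(\m)\dif x=e_*R^2+O(R)$ as $R\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not determine the ground states for $b_1<b<1$ far below the ordering temperature. The constants $\delta_0$ and $b_1$ come from compactness arguments and are not explicit.
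\end{remark}

Exact periodicity of planar ground states is known for certain particle systems, see e.g.\ \cite{Theil,MS}, and for sharp-interface energies with long-range repulsion \cite{DR,Reggiani}. For chiral magnets with $|\m|=1$, isolated skyrmions of least energy have recently been identified \cite{Duan,Li26}, and phase diagrams have been obtained from energy bounds and numerical minimization \cite{SSW}. We know of no earlier proof that a modulated state is a ground state of \eqref{eq:density} with $\beta>0$.

Comparing finite superpositions of critical modes through their quartic energy is classical, see \cite{Busse}. Such a comparison is not uniform in the lattice, because the spectral gap closes as the cell grows. We replace it by two local arguments. First, on the critical modes the Landau potential equals a constant plus a sum of squares plus a divergence. We prove this with the symbolic calculus of Gel'fand and Dikii \cite{GD}. The identity plays the role that Frank's formula has in \cite{LM} for $\beta=0$. Second, we expand the energy near each point about the bifurcation solution that fits best at that point. Although the position and orientation of this solution vary, the linear term has a quadratically small mean, because the optimal lattice carries no stress. The general idea of combining null Lagrangians with rigidity goes back at least to work on the Cauchy-Born rule \cite{FT,CDKM}, where a reference lattice is given.

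Section \ref{sec:prelim} contains the rescaling, an a priori bound and a rigidity lemma. The sum of squares is derived in Section \ref{sec:bounds}, and the candidate solutions are constructed in Section \ref{sec:bif}. The linear term is treated in Section \ref{sec:moving}. Theorem \ref{thm:main} and Corollary \ref{cor:stability} are proved in Section \ref{sec:min}, and Theorem \ref{thm:helix} in Section \ref{sec:helix}.

\section{Preliminaries}\label{sec:prelim}

We write $\Di_r(x)$ for the disc of radius $r$ about $x$, with $\Di_r=\Di_r(0)$, and $J^n\bu$ for the collection of derivatives of $\bu$ of order at most $n$. Constants $c,C>0$ never depend on the competitor or on its lattice. On each lattice a minimizer exists by the direct method, and it is real analytic by elliptic regularity.

\subsection{Frank's formula and rescaling}

\begin{lemma}\label{la:frank}
For $b\le1$ and $\m\in H^1_\Lambda$,
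\begin{align*}
E_\Lambda(\m)={}&\frac12\av{(\nabla\cdot m)^2+|\kappa(1-b)m-\nabla^\perp m_3|^2+(\nabla^\perp\cdot m+\kappa(1+b)m_3)^2}\\
&+\av{\frac{\lambda-\lambda_c}2|\m|^2+\frac\alpha4|\m|^4}.
\end{align*}
The homogeneous phases are as stated in the introduction.
\end{lemma}

\begin{proof}
Expand the squares and use $\av{|\nabla m|^2}=\av{(\nabla\cdot m)^2+(\nabla^\perp\cdot m)^2}$ and $\av{m_3\nabla^\perp\cdot m}=-\av{m\cdot\nabla^\perp m_3}$. For $b\ge1$, add $2\kappa^2(b-1)\av{m_3^2}$ to the formula for $b=1$. The resulting squares vanish exactly for horizontal constants. Minimizing the last line pointwise gives the homogeneous phases.
\end{proof}

For $b<1$ and $\delta>0$ let $\m(x)=\sqrt{(\lambda_c-\lambda)/\alpha}\,\bu(k_cx)$. Then $E_\Lambda(\m)=\alpha^{-1}(\lambda_c-\lambda)^2\cE(\bu)$, where
\[
\cE(\bu)=\av{\frac1{2\delta}|\cD\bu|^2+W(\bu)},\qquad W(\bu)=\frac14|\bu|^4-\frac12|\bu|^2,
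\]
and
\[
\cD\bu=\big(\nabla\cdot u,\ A^{-1}u-\nabla^\perp u_3,\ \nabla^\perp\cdot u+Au_3\big)\in\R\times\R^2\times\R .
\]
We write $\cD=D_0+D_1\del_1+D_2\del_2$ with constant matrices $D_j$. The Euler-Lagrange equation is
\begin{equation}\label{eq:EL}
L\bu=\delta(1-|\bu|^2)\bu,\qquad L=\cD^*\cD=-\Delta+(A+A^{-1})\nabla\times{}+\diag(A^{-2},A^{-2},A^2).
\end{equation}

\subsection{An a priori bound}

\begin{lemma}\label{la:apriori}
For $b\le\bar b<1$ and $0<\delta\le1$, every periodic solution of \eqref{eq:EL} satisfies $|J^n\bu|\le C_n\delta^{-1/4}$ for all $n$.
\end{lemma}

\begin{proof}
The field $\bv=\sqrt\delta\,\bu$ solves $L\bv+|\bv|^2\bv=\delta\bv$. Hence $\frac12\Delta|\bv|^2\ge|\bv|^4-C|\bv|^2$, and $|\bv|\le C$ by the maximum principle. Elliptic estimates bound all derivatives of $\bv$. Viewing the equation as linear, we then get $|J^n\bv(x)|\le C_n\|\bv\|_{L^2(\Di_1(x))}$.

Let $\varphi$ be a cutoff at scale $\delta^{-1/2}$ which equals $1$ on $\Di_1(x)$. Testing with $\varphi^4\bv$ gives
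\[
\int|\cD(\varphi^2\bv)|^2+\int\varphi^4|\bv|^4=\int(\delta\varphi^2+4|\nabla\varphi|^2)\,\varphi^2|\bv|^2 .
\]
Thus $\int\varphi^4|\bv|^4\le\int(\delta\varphi^2+4|\nabla\varphi|^2)^2\le C\delta$, and $|J^n\bv(x)|\le C_n\delta^{1/4}$.
\end{proof}

\subsection{Critical modes}

Put $w=u_3$. The identities
\begin{equation}\label{eq:slave}
\begin{aligned}
u-A\nabla^\perp w&=A\,(A^{-1}u-\nabla^\perp w),\\
(\Delta+1)w&=A^{-1}(\nabla^\perp\cdot u+Aw)-\nabla^\perp\cdot(A^{-1}u-\nabla^\perp w)
\end{aligned}
\end{equation}
express the left sides through $\cD\bu$. In particular, $\cD\bu=0$ if and only if $\bu=(A\nabla^\perp w,w)$ and $w$ solves the Helmholtz equation $\Delta w+w=0$. For $z\in\Sp^1\subset\C\cong\R^2$ and $B\in\C^2$ let
\[
w_{z,B}(x)=\Re\big(B_1e^{i\,z\cdot x}+B_2e^{i\,z^\perp\cdot x}\big),\qquad \bh_{z,B}=(A\nabla^\perp w_{z,B},w_{z,B}).
\]
These fields are unchanged by the $\Z_4$-action $(z,B_1,B_2)\mapsto(iz,B_2,\bar B_1)$. We use the notation
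\[
I_j=|B_j|^2,\qquad \sigma=I_1+I_2,\qquad p=I_1I_2 .
\]

Let $\del_\pm=-i(\del_1\pm i\del_2)$. For a smooth real function $w$ and $n\ge0$ set $a_{\pm n}=\del_\pm^nw$, so that $\bar a_n=(-1)^na_{-n}$. Since $\del_+\del_-=-\Delta$, we have $\del_\pm a_n=a_{n\pm1}$ for all $n\in\Z$, up to derivatives of $(\Delta+1)w$. Define
\[
M_n=a_{-n}a_{n+1}-a_na_{1-n},\qquad n=1,2 .
\]

\begin{lemma}\label{la:rigid}
Let $n\in\{1,2\}$, and let $w\not\equiv0$ be a real Helmholtz solution on a disc with $M_n(w)=0$. Then $w=w_{z,B}$, where $B_2=0$ if $n=1$. Every real Helmholtz solution $\dot w$ with $M_n'(w)\dot w=0$ is tangent to the respective family at $w$.
\end{lemma}

\begin{proof}
Let $X\not\equiv0$ and $Y$ be complex Helmholtz solutions with $X\del_+Y=Y\del_+X$. The open set where $X\del_+X\ne0$ is nonempty, and there $\zeta=Y/X=\del_+Y/\del_+X$. The first quotient gives $\del_+\zeta=0$ and the second gives $\del_-\zeta=0$. By analyticity, $Y$ is a constant multiple of $X$.

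Taking $X=a_{-n}$ and $Y=a_n$ gives $a_n=\zeta a_{-n}$. Since $|a_n|=|a_{-n}|$, we have $\zeta=z^{2n}$ with $z\in\Sp^1$. Thus $\del_+^{2n}w=z^{2n}w$, and $w$ is a sum of eigenfunctions of $\del_+=\del_-^{-1}$ whose eigenvalues are $2n$-th roots of $z^{2n}$. These are the asserted plane waves.

For the linearized equation take $Y=\dot a_n-\zeta\dot a_{-n}$. We obtain $Y=\dot\zeta a_{-n}$ with $\dot\zeta$ constant. Linearizing $|a_n|^2=|a_{-n}|^2$ gives $\Re(\bar\zeta\dot\zeta)=0$. After subtracting from $\dot w$ an infinitesimal rotation of $w$, we may therefore assume $\dot\zeta=0$. Then $\dot w=w_{z,\dot B}$ as before.
\end{proof}

The nonlinear statement for $n=1$ is a planar form of Ericksen's classification of unit Beltrami fields, which is used in \cite{LM}.

\section{Energy bounds from a sum of squares}\label{sec:bounds}

With the weights $(\gamma_{-2},\dots,\gamma_2)=(\frac18,\frac14,\frac14,\frac14,\frac18)$ define
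\[
\rho=\sum_n\gamma_n|a_{n+1}|^2=\sum_n\gamma_n|a_{n-1}|^2,\qquad N=\sum_n\gamma_n\,a_{n+1}\,\overline{a_{n-1}} .
\]
We regard these and $M_2$ as functions of $\bu$ through $w=u_3$. Let
\[
\mu=\tfrac14(9+6A^2+5A^4),\qquad \eta=\tfrac14(A^2-3)(A^2+1).
\]
Then $\mu+\eta>0$, and $\eta$ has the sign of $b-\frac12$. Set
\begin{equation}\label{eq:P}
P=\frac\mu4\rho^2-\frac{1+A^2}2\rho+\frac\eta4|N|^2+\frac\mu8|\nabla\rho|^2+\frac{2\mu+\eta}{128}|M_2|^2 .
\end{equation}
We also need the operator $\cC(\tau_0,\tau,\tau_3)=\nabla\cdot\tau-A^{-1}\tau_0$, which satisfies $\cC\cD=0$.

\begin{proposition}\label{prop:sos}
There is a rotation-equivariant, $\R^4$-valued polynomial $S(\bu)$ in finitely many derivatives of $\bu$, consisting of linear and cubic terms with coefficients analytic in $b$, such that
\begin{equation}\label{eq:sos}
\av{W(\bu)}=\av{P(\bu)-S(\bu)\cdot\cD\bu}
\end{equation}
for all smooth periodic $\bu$. Moreover, $\cC S(\bh_{z,B})=0$ for all $z$ and $B$.
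\end{proposition}

\begin{proof}
\emph{Step 1: Symbols.}
Treat the $a_n$ as indeterminates, with derivations $\mathsf d_\pm a_n=a_{n\pm1}$ and conjugation $\bar a_n=(-1)^na_{-n}$. Write $\equiv$ for equality modulo the sum of the ranges of $\mathsf d_+$ and $\mathsf d_-$. The symbol of $a_{n_1}\cdots a_{n_l}$ is the symmetrization of $z_1^{n_1}\cdots z_l^{n_l}$. This identifies forms of degree $l$ with $\C[e_1,\dots,e_{l-1},e_l^{\pm1}]$, where the $e_j$ are the elementary symmetric polynomials. The derivations become multiplication by $e_1$ and $e_{l-1}/e_l$.

A quadratic form is therefore $\equiv0$ if its symbol vanishes at all $(z,-z)$. A quartic form is $\equiv0$ if its symbol vanishes at all $(z,-z,z',-z')$. Indeed, this substitution annihilates $e_1,e_3$ and leaves $e_2,e_4$ algebraically independent, so its kernel is the ideal $(e_1,e_3)$. It suffices to take $z,z'\in\Sp^1$.

\emph{Step 2: The identity on critical modes.}
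Let $\varrho=a_0^2-A^2a_1a_{-1}$, which represents $w^2+A^2|\nabla w|^2$. Let $q$ be one of the quadratic forms in the table below, with symbol $s$. Three times the symbol of $|q|^2$ at $(z,-z,z',-z')$ is
\[
G_q=\Re\big(s(z,-z)\overline{s(z',-z')}\big)+|s(z,z')|^2+|s(z,-z')|^2 .
\]
With $c=\Re(z\overline{z'})$ we find
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
q&s(z,z')&G_q\\ \hline
\varrho&1-A^2c&(1+A^2)^2+2+2A^4c^2\\
\rho&\frac12c^2(1-c)&1+\frac12c^4(1+c^2)\\
N&\frac12zz'c(1-c)&2c^2-1+\frac12c^2(1+c^2)\\
\mathsf d_+\rho&\frac12(z+z')c^2(1-c)&c^4(1-c^2)\\
M_2&\frac12(zz')^{-2}(z^4-z'^4)(z-z')&16c^2(1-c^2)
\end{array}
\]
Since $G_\varrho=\mu-\eta+(\mu+3\eta)c^2$, comparing coefficients gives
\begin{equation}\label{eq:formal}
\varrho^2\equiv\mu\rho^2+\eta|N|^2+\frac\mu2|\mathsf d_+\rho|^2+\frac{2\mu+\eta}{32}|M_2|^2,\qquad \varrho\equiv(1+A^2)\rho .
\end{equation}

\emph{Step 3: General fields.}
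Evaluate \eqref{eq:formal} at $w=u_3$. By \eqref{eq:slave}, replacing $\varrho$ by $|\bu|^2$ and $\mathsf d_\pm$ by $\del_\pm$ produces only quadratic and quartic terms which contain $\cD\bu$ or one of its derivatives as a factor. Taking means, integrating by parts and taking real parts gives \eqref{eq:sos}. As $W$ and $P$ are rotation invariant, averaging over $SO(2)$ makes $S$ equivariant.

The frequencies of $S(\bh_{z,B})$ have squared length $1$, $5$ or $9$, and $\cC\cC^*=A^{-2}-\Delta$. Let $\ell$ be the quadratic polynomial with $\ell(t)(A^{-2}+t)=1$ for $t=1,5,9$. Replacing $S$ by $S-\cC^*\ell(-\Delta)\cC S$ preserves \eqref{eq:sos}, because $\cC\cD=0$, and gives the last claim.
\end{proof}

The symbols show that $\rho=\sigma/2$, $N=z^2(I_1-I_2)/2$ and $M_2=0$ on $\bh_{z,B}$. Hence
\begin{equation}\label{eq:F0}
\av{W(\bh_{z,B})}=P(\bh_{z,B})=F_0(B):=\frac{\mu+\eta}{16}\sigma^2-\frac{1+A^2}4\sigma-\frac\eta4\,p .
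\end{equation}
The set of minimizers of $F_0$ is $rZ$, for some $r>0$ and
\begin{equation}\label{eq:Z}
Z=\begin{cases}\{B\in\Sp^3:B_1B_2=0\}&\text{if }b<\frac12,\\ \Sp^3&\text{if }b=\frac12,\\ \{B\in\Sp^3:|B_1|=|B_2|\}&\text{if }b>\frac12.\end{cases}
\end{equation}
In each case the kernel of the Hessian of $F_0$ at a minimizer is the tangent space of $rZ$.

Let $Q(\bu)$ be a vector-valued polynomial of degree two in $\bu$ and its derivatives, with quadratic part $Q_2$. We call $Q$ \emph{rigid} for $rZ$ if it vanishes on all $\bh_{z,rB}$ with $B\in Z$, and if every solution of $\cD\bpsi=0$ on a disc satisfies the following:
\begin{enumerate}[(Q1)]
\item If $Q(\bpsi)=0$, then $\bpsi$ belongs to this family.
\item If $Q'(\bh)\bpsi=0$ for some $\bh$ in the family, then $\bpsi$ is tangent to the family at $\bh$.
\item If $Q_2(\bpsi)=0$, then $\bpsi=0$.
\end{enumerate}

\begin{lemma}\label{la:Q}
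For each $b\in[0,1)$ we have $P=\min F_0+|Q|^2$, where $Q$ has order four and is rigid for $rZ$. For $b=0$, where $r=1$, the polynomial $|\bu|^2-1$ is rigid as well.
\end{lemma}

\begin{proof}
If $\eta\ge0$, complete the square in $\rho$ in \eqref{eq:P}. If $\eta<0$, first write $\mu\rho^2+\eta|N|^2=(\mu+\eta)\rho^2+|\eta|(\rho^2-|N|^2)$ and use Lagrange's identity
\[
\rho^2-|N|^2=\sum_{j<l}\gamma_j\gamma_l\,|a_{j+1}a_{l-1}-a_{j-1}a_{l+1}|^2 .
\]
All squares vanish on $\bh_{z,rB}$ for $B\in Z$. The components of $Q$ include nonzero multiples of $M_2$ and $\rho-r^2/2$. Thus (Q1) and (Q2) follow from Lemma \ref{la:rigid} with $n=2$ and the properties of $F_0$ just stated. Property (Q3) follows from $\rho\ge w^2/4$.

If $b=0$ and $\cD\bu=0$, then $\del_+|\bu|^2=-M_1$. The last assertion follows from Lemma \ref{la:rigid} with $n=1$.
\end{proof}

\section{Bifurcation on rectangular lattices}\label{sec:bif}

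As in \cite{LM} we use a Lyapunov-Schmidt reduction. Here the two periods are also unknowns, and the ratio of the two amplitudes is kept as a parameter. We call a periodic field $\bU$ \emph{stress-free} if $T\mapsto\cE(\bU(T\,\cdot))$, $T\in GL(2,\R)$, is stationary at the identity.

On the torus $\R^2/2\pi\Z^2$ the kernel of $\cD$ consists of the fields $\bh_B:=\bh_{1,B}$. Let $k_j=1+\delta\varkappa_j$ and $\cD'=\varkappa_1D_1\del_1+\varkappa_2D_2\del_2$. For $\bv\perp\ker\cD$, the energy of
\begin{equation}\label{eq:ansatz}
\bU(x)=(\bh_B+\delta\bv)(k_1x_1,k_2x_2)
\end{equation}
is $F_0(B)+\delta K$, where
\begin{equation}\label{eq:K}
K=\frac12\av{|\cD\bv+\cD'\bh_B+\delta\cD'\bv|^2}+\int_0^1\av{W'(\bh_B+t\delta\bv)\cdot\bv}\dif t .
\end{equation}
We take $\bv$ in a Sobolev space of fixed, sufficiently high order, and let $B$, $\varkappa$ and $b$ range over compact sets. The functional $K$ is analytic in all variables, also at $\delta=0$. We eliminate three unknowns in turn.

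\emph{The corrector.} At $\delta=0$ the functional $K$ is quadratic in $\bv$. Its Hessian is $L$, which is invertible on $(\ker\cD)^\perp$. For small $\delta$ the implicit function theorem gives an analytic, locally unique critical point $\bv$. Let $\hat K$ be its critical value. By translation invariance, $\hat K$ depends on $B$ as an analytic function of $I_1,I_2$.

\emph{The periods.} If $B_j=0$, then $\bv$ is independent of $x_j$ by uniqueness, and so $\del\hat K/\del\varkappa_j=0$. Hence $\del\hat K/\del\varkappa_j=I_jK_j$ with $K_j$ analytic. At $\delta=0$ the function $\hat K$ is a quadratic polynomial in $\varkappa$. Its quadratic part is half the squared distance of $\cD'\bh_B$ from the range of $\cD$, which has the form $c(I_1\varkappa_1^2+I_2\varkappa_2^2)$. Here $c>0$, because $\cD^*(0,\bh_{B'})=0$ and
\begin{equation}\label{eq:pair}
\av{(0,\bh_{B'})\cdot D_j\del_j\bh_B}=-AB_jB_j'\qquad\text{for }B,B'\in\R^2 .
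\end{equation}
So $K_1=K_2=0$ determines $\varkappa$ analytically, including where $B_1B_2=0$. The resulting energy
\begin{equation}\label{eq:F}
F=F_0+\delta F_1+\delta^2F_2+O(\delta^3)
\end{equation}
is symmetric in $I_1,I_2$, hence analytic in $(\sigma,p,\delta,b)$.

\emph{The total amplitude.} For $B\in\Sp^3$, the nondegenerate minimum of $r\mapsto F_0(rB)$ on $r>0$ continues to a local minimum $r(B)$ of $F(rB)$. Put $V(B)=F(r(B)B)$. This is an analytic function of $\delta$, $b$ and $s=|B_1B_2|^2\in[0,\frac14]$.

Let $\bU_{z,B}$ be the field \eqref{eq:ansatz} with amplitudes $r(B)B$, rotated by $z$.

\begin{proposition}\label{prop:family}
For small $\delta>0$ and $(z,B)\in\Sp^1\times\Sp^3$, the field $\bU=\bU_{z,B}$ is stress-free and has energy $V(B)$. It is even if $B$ is real, and
\begin{equation}\label{eq:equiv}
\bU_{z,B}=\bU_{iz,(B_2,\bar B_1)},\qquad \bU_{z,B}(\cdot+y)=\bU_{z,(e^{ik_1z\cdot y}B_1,\,e^{ik_2z^\perp\cdot y}B_2)} .
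\end{equation}
Its residual $\cR_{\bU}=\delta^{-1}L\bU+W'(\bU)$ satisfies $|J^n\cR_{\bU}|\le C_n|\nabla_{\Sp^3}V(B)|$.
\end{proposition}

\begin{proof}
The symmetries follow from local uniqueness. Let $z=1$. The energy is stationary under diagonal deformations, since $\del K/\del\varkappa_j=0$. The reflection $R=\diag(1,-1)$ sends $B$ to $(-B_1,-\bar B_2)$, and hence sends $\bU$ to a translate. Thus $\cE(\bU(T\,\cdot))$ is invariant under $T\mapsto RTR$, and the off-diagonal derivatives vanish too.

By the choice of $\bv$, the residual pulled back to the torus equals some $\bh_{B'}$. By stationarity in $\bv$ and $\varkappa$, we have $\mathrm dF[\dot B]=\av{\bh_{B'}\cdot\bh_{\dot B}}$. The radial derivative of $F$ vanishes at $r(B)B$, so $|B'|\le C|\nabla_{\Sp^3}V|$.
\end{proof}

\begin{lemma}\label{la:transition}
There are functions $b_\pm$ as in Theorem \ref{thm:main} with the following property. For $b$ near $\frac12$ and small $\delta>0$, the function $V$ has a unique minimizer $s_*\in[0,\frac14]$. It equals $0$ exactly for $b\le b_-(\delta)$, and $\frac14$ exactly for $b\ge b_+(\delta)$. Moreover, $k_1-k_2$ has the sign of $|B_1|-|B_2|$.
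\end{lemma}

The proof is an explicit computation, given in Appendix \ref{sec:higher}.

\section{Comparison with a moving lattice}\label{sec:moving}

Fix a radial Schwartz function $\chi\ge0$ with $\int\chi=1$, which is positive on $\overline\Di_2$ and whose Fourier transform is supported in $\overline\Di_{1/2}$. One may take the normalized square of the Fourier transform of a non-negative radial bump function on $\Di_{1/4}$. If $h$ is periodic and all nonzero vectors of its dual lattice are longer than $\frac12$, then
\begin{equation}\label{eq:chi}
\chi*h=\av h,\qquad \chi*(x_lh)=x_l\av h .
\end{equation}

Let $f(\bu)$ be a rotation-invariant polynomial in $J^{n_0}\bu$, where $n_0\ge1$. In this section the energy is $\av{f(\bu)}$. Integrating by parts in a fixed order, we write
\begin{equation}\label{eq:flux}
f'(\bU)\bphi=\sum_{|\nu|\le n_0}c_\nu\cdot\del^\nu\bphi=\cR_{\bU}\cdot\bphi+\nabla\cdot j_{\bU}[\bphi].
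\end{equation}
Here $\cR_{\bU}$ is the Euler-Lagrange expression. The components of the flux $j_{\bU}[\bphi]$ are sums of terms $\pm\del^{\nu'}c_\nu\cdot\del^{\nu''}\bphi$ with $|\nu'|+|\nu''|=|\nu|-1$.

\begin{lemma}\label{la:flux}
Let $\bU$ be smooth, even, stress-free and periodic with respect to a lattice as in \eqref{eq:chi}. Then $\chi*j_{\bU}[\bpsi]=0$ for $\bpsi=\del_l\bU$. The same holds for $\bpsi=(Tx)\cdot\nabla\bU+\bpsi_0$, where $T$ is any matrix and $\bpsi_0$ is even and has the periods of $\bU$.
\end{lemma}

\begin{proof}
For $\bpsi$ of the second kind, \eqref{eq:chi} gives
\begin{equation}\label{eq:affine}
\chi*j_{\bU}[\bpsi](x)=\sum_l(Tx)_l\av{j_{\bU}[\del_l\bU]}+\text{const}.
\end{equation}
First take $\bpsi_0=0$, and let $\bU_t(x)=\bU(x+tTx)$. For small $t$ we have $\chi*f(\bU_t)=\av{f(\bU_t)}$. Since $\bU$ is stress-free, differentiation gives $\chi*(f'(\bU)\bpsi)=0$. Translation invariance gives $\av{\cR_{\bU}\cdot\del_l\bU}=0$, so $\chi*(\cR_{\bU}\cdot\bpsi)=0$. By \eqref{eq:flux}, the field \eqref{eq:affine} is divergence-free for every $T$. Hence $\av{j_{\bU}[\del_l\bU]}=0$, which is the first claim.

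It follows that \eqref{eq:affine} is constant for every $\bpsi_0$. As $\bU$ and $\bpsi$ are even, $j_{\bU}[\bpsi](-x)=-j_{\bU}[\bpsi](x)$. The constant is therefore zero.
\end{proof}

Fix a radial $\omega\in C_c^\infty(\Di_1)$ with $\omega*e^{ix_1}=e^{ix_1}$, and set $\cO\bu=J^4(\omega*u_3)$. Fix a value of $b$, with the corresponding $Z$, $r$ and $\bh$. A smooth family $\cM=\{\bU_{z,B}:(z,B)\in\Sp^1\times Z\}$ is an \emph{$\eps$-reference family} for $f$ if it has the following properties.
\begin{enumerate}[(R1)]
\item It satisfies \eqref{eq:equiv}, with $k_1,k_2$ depending only on $|B_1|$.
\item As functions on $\Sp^1\times Z$, the following are $O(\eps)$: the difference $(\bU_{z,B}-\bh_{z,rB})(0)$ in $C^1$; the quantities $k_j-1$ and $\cO(\bU_{z,B}-\bh_{z,rB})(0)$ in $C^{n_0+2}$; and the coefficients $c_\nu(0)$ with $\nu\ne0$ in $C^{n_0}$.
\item $\chi*j_{\bU}[\bpsi]=0$ whenever $\bpsi$ is tangent to $\cM$ at $\bU$.
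\end{enumerate}

The map $(z,B)\mapsto\cO\bh_{z,rB}(0)=J^4w_{z,rB}(0)$ embeds $(\Sp^1\times Z)/\Z_4$. Indeed, $z^4$ is recovered smoothly from $a_{n+4}=z^4a_n$, $-3\le n\le0$, and then $B$ is recovered from the discrete Fourier transform of $z^{-n}a_n$. For small $\eps$, the map $\bU\mapsto\cO\bU(0)$ therefore identifies $\cM$ with a compact submanifold of a euclidean space. Let $\Pi$ be a Borel nearest-point map onto it. By (R2), $\Pi$ is bounded in $C^2$ on a neighborhood of width $r_0>0$, uniformly in $\eps$.

For a smooth periodic field $\bu$ and $x\in\R^2$, define the \emph{best fit} $\bU_x\in\cM$ by
\[
\cO\bU_x(x)=\Pi(\cO\bu(x)).
\]
Put $\bphi_x=\bu-\bU_x$ and
\[
d(x)=\|\bphi_x\|_{L^2(\Di_1(x))},\qquad \Phi(x)=\int_{\R^2}\frac{\|\bphi_x\|_{L^2(\Di_1(y))}}{(1+|x-y|)^5}\dif y,\qquad
\Theta(x)=\big(\chi*\nabla\cdot j_{\bU_x}[\bphi_x]\big)(x).
\]
In the convolution the subscript $x$ is held fixed. These three functions have the periods of $\bu$. A covering argument gives
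\begin{equation}\label{eq:cover}
\|\bphi_x\|_{L^2(\Di_2(y))}\le C(1+|x-y|)^5\,\Phi(x).
\end{equation}

\begin{proposition}\label{prop:moving}
For small $\eps$ and every smooth periodic $\bu$,
\[
\av{\Phi^2}\le C\av{d^2},\qquad \av{\Phi^4}\le C\av{d^4},\qquad |\av\Theta|\le C\eps\av{d^2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Motion of the best fit.}
By (R1) and (R2),
\begin{equation}\label{eq:lip}
|\bU(y)-\bU'(y)|\le C(1+|x-y|)\,|\cO(\bU-\bU')(x)|\qquad\text{for }\bU,\bU'\in\cM .
\end{equation}
Likewise, the coefficients $c_\nu(y)$ with $\nu\neq0$ and their $y$-derivatives of order less than $n_0$ are $O(\eps)$. As functions of $\bU$ they obey \eqref{eq:lip} with $C\eps$ in place of $C$.

Let $d_0(x)=|\cO\bphi_x(x)|$ be the distance from $\cO\bu(x)$ to $\cM$. For fixed $x$, both $\cO\bphi_x$ and its gradient are bounded by $Cd(x)$ at the point $x$. The function $d_0$ is Lipschitz and satisfies $d_0(x')\le|\cO\bphi_x(x')|$. Hence $d_0\le Cd$, and the derivative of $d_0$ along any line is bounded by $Cd$ wherever it exists. On $\{d_0<r_0\}$ we differentiate
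\[
\cO(\bU_{x'}-\bU_x)(x')=\Pi(\cO\bu(x'))-\Pi(\cO\bU_x(x'))
\]
at $x'=x$. For the tangent vectors $\bpsi_i=\del\bU_x/\del x_i$ this gives
\begin{equation}\label{eq:speed}
|\cO\bpsi_i(x)|\le Cd(x).
\end{equation}

\emph{Step 2: Propagation.}
We claim that
\begin{equation}\label{eq:prop}
\|\bU_x-\bU_y\|_{L^2(\Di_1(y))}\le C(1+|x-y|)^2\Big(d(x)+\int_0^1d(x+t(y-x))\dif t\Big).
\end{equation}
If $d_0<r_0$ on the segment $[x,y]$, integrate \eqref{eq:speed} and use \eqref{eq:lip}. Otherwise the bounds on $d_0$ give $d(x)+\int_{[x,y]}d\ge c$, while the left side is bounded. This proves \eqref{eq:prop}.

Now $\bphi_x=\bphi_y+\bU_y-\bU_x$, and $(1+|y|)^{-3}$ is integrable. Minkowski's inequality and the translation invariance of the mean give the first two estimates.

\emph{Step 3: The linear term.}
Let $H(x)=(\chi*j_{\bU_x}[\bphi_x])(x)$. Moving all derivatives off $\bphi_x$ in the convolutions shows that $|H|+|\Theta|\le C\eps\Phi$. On $\{d_0<r_0\}$ the chain rule gives
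\[
\nabla\cdot H=\Theta-\sum_i\big(\chi*j_{\bU_x}[\bpsi_i]\big)_i+O(\eps\,d\,\Phi).
\]
The last term comes from differentiating the coefficients of $j_{\bU_x}$, and is estimated by Step 1. The middle term vanishes by (R3).

Let $\zeta\in[0,1]$ be a Lipschitz function of $d_0$ which equals $1$ for $d_0\le r_0/4$ and $0$ for $d_0\ge r_0/2$. Then $(1-\zeta)+|\nabla\zeta|\le Cd$. As $\zeta H$ is periodic,
\[
\av\Theta=\av{(1-\zeta)\Theta}-\av{\nabla\zeta\cdot H}+O(\eps\av{d\,\Phi})=O(\eps\av{d\,\Phi}).
\]
The first estimate and the Cauchy-Schwarz inequality complete the proof.
\end{proof}

\begin{lemma}\label{la:compact}
Let $Q$ be rigid for $rZ$ and of order $l$. Let $\bU_n$ be the best fit at $0$ of a field $\bu_n$ in an $\eps_n$-reference family, where $\eps_n\to0$, and let $d_n=\|\bu_n-\bU_n\|_{L^2(\Di_1)}>0$. Suppose that $\bU_n\to\bh$ and $(\bu_n-\bU_n)/d_n\to\bpsi$ in $W^{l,4}(\Di_1)$, with $\cD\bpsi=0$. Then
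\[
\liminf_{n\to\infty}\frac{\|Q(\bu_n)-Q(\bU_n)\|_{L^2(\Di_1)}}{d_n+d_n^2}>0 .
\]
\end{lemma}

\begin{proof}
By (R2), $\bh$ belongs to the limit family $\{\bh_{z,rB}\}$. Suppose that along a subsequence the quotient tends to zero and $d_n\to d_\infty\in[0,\infty]$. We show that $\bpsi=0$, which contradicts $\|\bpsi\|_{L^2(\Di_1)}=1$.

If $d_\infty=\infty$, then $Q_2(\bpsi)=0$ and (Q3) applies.

If $0<d_\infty<\infty$, then $\bh+d_\infty\bpsi$ lies in the limit family by (Q1). So the distance from $\cO\bu_n(0)$ to the $n$-th family tends to zero, which means $\cO\bpsi(0)=0$. Injectivity of the embedding gives $\bpsi=0$.

If $d_\infty=0$, then $\bpsi$ is tangent to the limit family by (Q2). The nearest-point property makes $\cO\bpsi(0)$ normal to it. Hence $\cO\bpsi(0)=0$, and $\bpsi=0$ because the embedding is an immersion.
\end{proof}

\section{Global minimality of the bifurcation solutions}\label{sec:min}

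Fix $b_0\in[0,1)$, and let $Z$, $r$ and $Q$ be given by \eqref{eq:Z} and Lemma \ref{la:Q} at $b=b_0$. Let
\[
\eps=\delta+|b-b_0|
\]
be small. Let $\cM$ be the family of Proposition \ref{prop:family} restricted to $B\in Z$, and put $V_*=\min_ZV$ and $g=|\nabla_{\Sp^3}V|$. Then
\begin{equation}\label{eq:glaeser}
g^2\le C\eps\,(V-V_*)\qquad\text{on }Z .
\end{equation}
Indeed, if $b_0\ne\frac12$, then $g=0$ on $Z$, because $s$ is extremal there. If $b_0=\frac12$, then $Z=\Sp^3$ and $|\nabla^2V|\le C\eps$. Along the geodesic in the direction $-\nabla V$ we get $V_*\le V-gt+C\eps t^2$ for all $t$, which gives \eqref{eq:glaeser}.

By Proposition \ref{prop:sos} and Lemma \ref{la:Q}, $\cE(\bu)=\av{f(\bu)}$ for
\begin{equation}\label{eq:f}
f=\frac1{2\delta}|\cD\bu|^2-S(\bu)\cdot\cD\bu+P(\bu),\qquad P=\text{const}+|Q|^2+\tilde P,
\end{equation}
where $\tilde P$ is a polynomial of degree four with coefficients $O(\eps)$. Let $n_0\ge4$ bound the order of $f$. The expression $\cR_{\bU}$ in \eqref{eq:flux} is the residual of Proposition \ref{prop:family}, since both represent the first variation of $\cE$.

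\begin{lemma}\label{la:reference}
$\cM$ is an $\eps$-reference family for $f$.
\end{lemma}

\begin{proof}
Property (R1) is \eqref{eq:equiv}. For (R3) we may translate so that $B$ is real. If $b_0\ne\frac12$, the tangent space is spanned by translations and the rotation, and Lemma \ref{la:flux} applies. If $b_0=\frac12$ and $B_1B_2\neq0$, there is in addition the variation of $B$ along the real circle, which is of the second kind in Lemma \ref{la:flux}. The case $B_1B_2=0$ follows by continuity.

In (R2) only the bound on the coefficients needs proof. We have
\[
f'(\bU)\bphi=\bs\tau\cdot\cD\bphi-\cD\bU\cdot S'(\bU)\bphi+P'(\bU)\bphi,\qquad \bs\tau=\delta^{-1}\cD\bU-S(\bU).
\]
By \eqref{eq:ansatz}, all coefficients at the origin are smooth in $(z,B,\delta,b)$ up to $\delta=0$. It suffices to show that they vanish for $\eps=0$ and $B\in Z$. This is clear for the last two terms, as then $\cD\bU=0$ and $Q(\bU)=0$.

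Consider $\bs\tau=(\tau_0,\tau,\tau_3)$ at $\eps=0$, with $z=1$ and $B$ real. The residual vanishes by \eqref{eq:glaeser}, so $\cD^*\bs\tau=0$. Also $\cC\bs\tau=0$, by $\cC\cD=0$ and Proposition \ref{prop:sos}. Taking the divergence of the first equation and using the second gives $(A^{-2}-\Delta)\tau_0=0$. Hence $\tau_0=0$ and $\cD(\tau,\tau_3)=0$, that is, $\bs\tau=(0,\bh_{B'})$.

Evenness makes $B'$ real. Letting $\eps\to0$ in the stationarity of the energy with respect to $k_j$ gives $\av{\bs\tau\cdot D_j\del_j\bh_B}=0$. By \eqref{eq:pair}, $B_jB_j'=0$. If $B_j=0$, then $\bs\tau$ is independent of $x_j$, and again $B_j'=0$. Thus $\bs\tau=0$.
\end{proof}

From now on $V(x)$ and $g(x)$ denote the values at the best fit $\bU_x$.

\begin{proposition}\label{prop:main}
If $\eps$ is small, then every periodic solution $\bu$ of \eqref{eq:EL}, on any lattice, satisfies
\[
\cE(\bu)-V_*\ge\frac12\av{V-V_*}+c\av{\Phi^2}.
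\]
\end{proposition}

\begin{proof}
\emph{Step 1: Regularity.}
The difference $\bphi_x$ solves
\[
L\bphi_x+\delta\Big(\int_0^1W''(\bU_x+t\bphi_x)\dif t\Big)\bphi_x=-\delta\cR_{\bU_x}.
\]
By Lemma \ref{la:apriori}, the coefficients and their derivatives are bounded uniformly. Put $\Psi=\Phi+g$. Interior estimates and \eqref{eq:cover} give
\begin{equation}\label{eq:reg}
|J^{n_0+1}\bphi_x(y)|\le C(1+|x-y|)^5\,\Psi(x).
\end{equation}

\emph{Step 2: Expansion.}
For $\bU\in\cM$ let $\bphi=\bu-\bU$ and $X=|J^{n_0}\bphi|$. The first two terms of $f$ contribute
\[
\frac1{2\delta}|\cD\bphi|^2-\big(S(\bu)-S(\bU)\big)\cdot\cD\bphi-\big(S(\bu)-S(\bU)-S'(\bU)\bphi\big)\cdot\cD\bU
\]
to the remainder $f(\bu)-f(\bU)-f'(\bU)\bphi$. As $\cD\bU=O(\delta)$, this is at least $\frac1{4\delta}|\cD\bphi|^2-C\delta(X^2+X^6)$. As $Q(\bU)=O(\eps)$, the term $P$ contributes at least $|Q(\bu)-Q(\bU)|^2-C\eps(X^2+X^4)$. Lemma \ref{la:apriori} gives $\delta X^2\le C\sqrt\delta$. Therefore
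\[
f(\bu)\ge f(\bU)+f'(\bU)\bphi+\frac1{4\delta}|\cD\bphi|^2+|Q(\bu)-Q(\bU)|^2-C\sqrt\eps\,(X^2+X^4).
\]
Take $\bU=\bU_x$, convolve with $\chi$, evaluate at $x$, and take the mean in $x$. Using \eqref{eq:chi}, \eqref{eq:flux}, \eqref{eq:reg} and Proposition \ref{prop:moving}, we obtain
\begin{equation}\label{eq:lower}
\cE(\bu)\ge\av V+c\av G-C\av{g\,\Phi}-C\sqrt\eps\av{\Psi^2+\Psi^4},
\end{equation}
where
\[
G(x)=\int_{\Di_1(x)}\Big(\frac1\delta|\cD\bphi_x|^2+|Q(\bu)-Q(\bU_x)|^2\Big).
\]

\emph{Step 3: Coercivity.}
For each $\theta\in(0,1)$ there is $C_\theta$ such that, for all sufficiently small $\eps$,
\begin{equation}\label{eq:coercive}
d^2+d^4\le\theta(\Psi^2+\Psi^4)+C_\theta G\qquad\text{at every point}.
\end{equation}
Suppose not. After translation, there are $\eps_n\to0$ and solutions $\bu_n$ for which, at $x=0$,
\[
d_n>0,\qquad \Psi_n\le d_n/\sqrt\theta,\qquad G_n=o(d_n^2+d_n^4).
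\]
By \eqref{eq:reg}, a subsequence of $\bpsi_n=(\bu_n-\bU_n)/d_n$ converges in $C^4(\overline\Di_1)$, and we may assume that $\bU_n$ does too. Since $\delta_nd_n^2$ is bounded, $\|\cD\bpsi_n\|_{L^2(\Di_1)}^2\le\delta_nG_n/d_n^2\to0$. This contradicts Lemma \ref{la:compact}.

\emph{Step 4: Conclusion.}
As $g$ is bounded, Proposition \ref{prop:moving} gives $\av{\Psi^2+\Psi^4}\le C\av{d^2+d^4+g^2}$. Fixing $\theta$ small in \eqref{eq:coercive}, we get
\[
\av{\Psi^2+\Psi^4}\le C\av{G+g^2}.
\]
We insert this in \eqref{eq:lower} and apply Young's inequality to $g\,\Phi$. For small $\eps$ the result is $\cE(\bu)\ge\av V+c\av{\Phi^2}-C\av{g^2}$. Now use \eqref{eq:glaeser}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By compactness of $[0,\bar b]$ it suffices to treat $b$ near a fixed $b_0$. Apply Proposition \ref{prop:main} to a minimizer on an arbitrary lattice. It shows that $\cE\ge V_*$ for all periodic fields, and $V_*$ is attained in $\cM$. If $\cE(\bu)=V_*$, then $\bu$ is a minimizer on its lattice. Hence $\Phi(x)=0$ and $V(x)=V_*$ for some $x$, and so $\bu=\bU_x$ on all of $\R^2$.

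The ground states are therefore exactly the fields $\bU_{z,B}$ for which $B$ minimizes $V$ on $Z$. This fixes $s=|B_1B_2|^2$. It equals $0$ if $b_0<\frac12$ and $\frac14$ if $b_0>\frac12$, and it is given by Lemma \ref{la:transition} if $b_0=\frac12$. By \eqref{eq:equiv}, the fields with a given $s$ form one orbit under rotations and translations. Their form is \eqref{eq:ansatz}. Finally, \eqref{eq:F0} gives
\[
V_*=\min F_0+O(\delta)=-\frac{(1+A^2)^2}{4\min\{\mu,\mu+\eta\}}+O(\delta),
\]
which is \eqref{eq:estar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stability}]
The argument applies to any ground state $\m_*$.

(i) Extend $\bphi$ periodically, using a sublattice of periods of $\m_*$ whose cell contains the support of $\bphi$ in its interior. The definition of $e_*$ gives the weak inequality. In case of equality the perturbed field is a ground state, hence analytic. It agrees with $\m_*$ on an open set, so $\bphi=0$. The statement on the linearization follows from the second variation and density.

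(ii) The field $\m_*$ gives the upper bound. For the lower bound let $\ell=(1-\operatorname{dist}(\cdot,\del(0,R)^2))_+$ and $\varphi=1-\ell^4$. Since $\varphi\m\cdot\nabla\times(\varphi\m)=\varphi^2\m\cdot\nabla\times\m$, we have
\[
e(\m)-e(\varphi\m)\ge\tfrac14\ell^4\big(|\nabla\m|^2+\alpha|\m|^4\big)-4\ell^3|\m||\nabla\m|-C\ell^2|\m|^2\ge-C\,\mathbf 1_{\{\ell>0\}} .
\]
The field $\varphi\m$ extends periodically, so its energy on the square is at least $e_*R^2$.
\end{proof}

\section{The helical state at all temperatures}\label{sec:helix}

\begin{proof}[Proof of Theorem \ref{thm:helix}]
Put $t=1-\lambda/\kappa^2\ge(1-b^2)\delta$. By Theorem \ref{thm:main} with $\bar b=\frac14$, we may assume $t\ge t_0$ for a universal $t_0>0$. In this section $\cD$ and $\bh$ are taken with $A=1$, and $Z=\{B\in\Sp^3:B_1B_2=0\}$. After the substitution $\m(x)=\kappa\sqrt{t/\alpha}\,\bu(\kappa x)$, the problem is to minimize $\av f$ for
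\[
f=\frac12|\cD\bu|^2+\frac t4(|\bu|^2-1)^2+2b\,u_3^2 .
\]
Let $\eps=\sqrt b$. All constants below are independent of $t\ge t_0$.

\emph{Step 1: The profile.}
Consider $\bU(x)=(0,-\Im\xi,\Re\xi)(kx_1)$, where $k\in[\frac34,\frac54]$ and $\xi(s)=\sum_n\xi_ne^{ins}$ has real coefficients. With $Y=k\xi'-i\xi$ and $q=|\xi|^2-1$, its energy is
\[
\av{\tfrac12|Y|^2+\tfrac t4q^2+2b(\Re\xi)^2}.
\]
Choose a minimizing pair $(\xi,k)$. The pair $(e^{is},1)$ has energy $b$, so $\sum_n(kn-1)^2\xi_n^2\le2b$ and $\av{q^2}\le4b/t_0$. After a change of sign, it follows that $\|\xi-e^{is}\|_{H^1}+|k-1|\le C\eps$. For small $b$, therefore, $|\xi|\ge\frac12$ and $k$ is an interior minimum. The Euler-Lagrange equation and a consequence of it are
\[
kY'-iY=tq\,\xi+4b\Re\xi,\qquad \tfrac12k^2q''=|Y|^2+tq|\xi|^2+4b(\Re\xi)^2 .
\]
Evaluating the second equation at a maximum of $q$ gives $q\le0$. Integrating it then gives $\av{t|q|}\le Cb$. The first equation yields $\|Y'\|_{L^1}\le C\eps$, and so $\|Y\|_\infty\le C\eps$. Evaluating the second equation at a minimum of $q$, and using the first once more, we obtain
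\begin{equation}\label{eq:profile}
\|tq\|_\infty\le Cb,\qquad \|Y\|_{C^1}+\|\xi-e^{is}\|_{C^2}\le C\eps .
\end{equation}

The field $\bU$ is even and solves the full Euler-Lagrange equation. It is stress-free, because $k$ is optimal and a shear changes $|\cD\bU|^2$ only to second order. The coefficients of $\del_j\bphi$ in $f'(\bU)\bphi$ are $D_j^T\cD\bU$. By \eqref{eq:profile} and Lemma \ref{la:flux}, the rotations and translations of $\bU$ form an $\eps$-reference family, with $n_0=1$ and $r=1$.

\emph{Step 2: Minimality.}
Let $\bu$ be smooth and periodic, and let $Q=|\bu|^2-1$. By \eqref{eq:profile},
\[
f(\bu)\ge f(\bU_x)+f'(\bU_x)\bphi_x+\tfrac12|\cD\bphi_x|^2+\tfrac{t_0}4|Q(\bu)-Q(\bU_x)|^2-Cb|\bphi_x|^2 .
\]
Convolving with $\chi$ and using Proposition \ref{prop:moving}, we get
\[
\av{f(\bu)}\ge\av{f(\bU)}+c\av G-C\eps\av{d^2},\qquad G(x)=\int_{\Di_2(x)}\big(|\cD\bphi_x|^2+|Q(\bu)-Q(\bU_x)|^2\big).
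\]
For each $\theta>0$ and sufficiently small $b$ we have $d^2\le\theta\Phi^2+C_\theta G$. Otherwise, as in Step 3 of Proposition \ref{prop:main}, there is a sequence with $G_n=o(d_n^2)$ whose normalized differences $\bpsi_n$ are bounded in $L^2(\Di_2)$. Then $\cD\bpsi_n\to0$ in $L^2(\Di_2)$. As $\cD$ is elliptic, the $\bpsi_n$ are bounded in $H^1(\Di_1)$, and a subsequence converges in $L^4(\Di_1)$. This contradicts Lemmas \ref{la:Q} and \ref{la:compact}.

For small fixed $\theta$, Proposition \ref{prop:moving} now gives $\av{\Phi^2}\le C\av{d^2}\le C\av G$. Hence, for small $b$,
\[
\av{f(\bu)}\ge\av{f(\bU)}+c\av{\Phi^2}.
\]
Thus $\bU$ is a ground state, and every ground state is obtained from it by a rotation and a translation.
\end{proof}

\appendix
\section{Higher order terms in the reduced energy}\label{sec:higher}

We prove Lemma \ref{la:transition}. Write $\bh=\bh_B$ with $B$ real. By \eqref{eq:K}, the coefficient $F_1$ in \eqref{eq:F} is the minimum over $\varkappa$ and $\bv\perp\ker\cD$ of
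\begin{equation}\label{eq:F1}
\tfrac12\av{|\cD\bv+\cD'\bh|^2}+\av{|\bh|^2\bh\cdot\bv}.
\end{equation}
By stationarity, $F_2$ is the value at the minimizer of
\begin{equation}\label{eq:F2}
\av{(\cD\bv+\cD'\bh)\cdot\cD'\bv}+\av{(\bh\cdot\bv)^2}+\tfrac12\av{|\bh|^2|\bv|^2}-\tfrac12\av{|\bv|^2}.
\end{equation}
For every $b$, scaling shows that $F_1$ is a homogeneous cubic polynomial in $I_1,I_2$. It is therefore affine in $p$, and so is $F_0$.

\paragraph{The coefficient $F_1$ at $b=\frac12$.}
Here $A^2=3$. Writing $\bu=(\sqrt3\,y^\perp,w)$, we have
\[
|\bu|^2=3|y|^2+w^2,\qquad |\cD\bu|^2=3(\nabla^\perp\cdot y)^2+|y-\nabla w|^2+3(\nabla\cdot y+w)^2 .
\]
Let $c_n=\cos n_1x_1\cos n_2x_2$. Denote by $[\xi_1,\xi_2,\xi_3]_n$, with $\xi_2=0$ if $n_2=0$, the field
\[
y=-(\xi_1\sin n_1x_1\cos n_2x_2,\ \xi_2\cos n_1x_1\sin n_2x_2),\qquad w=\xi_3c_n .
\]
For this field
\[
\av{|\cD\bu|^2}=\av{c_n^2}\Big((3|n|^2+1)(\xi_1^2+\xi_2^2)-8\xi_3(n_1\xi_1+n_2\xi_2)+(|n|^2+3)\xi_3^2\Big).
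\]
For $\cD+\delta\cD'$ one replaces $n_j$ by $k_jn_j$ in the large parentheses. Let $(1\leftrightarrow2)$ denote the exchange of indices in $B$, $x$ and $y$. From $|\bh|^2=2\sigma-I_1c_{20}-I_2c_{02}+2B_1B_2c_{11}$ we get
\[
|\bh|^2\bh=B_1\Big([2\sigma+\tfrac12I_1,\,0,\,2\sigma-\tfrac12I_1+I_2]_{10}-I_1[\tfrac12,0,\tfrac12]_{30}+I_2[-1,1,0]_{12}\Big)+(1\leftrightarrow2).
\]
Minimizing \eqref{eq:F1} mode by mode gives $\varkappa_1=-\varkappa_2=\frac18(I_1-I_2)$ and
\[
\bv=B_1\Big((I_1-I_2)[-\tfrac1{16},0,\tfrac3{16}]_{10}+I_1[\tfrac18,0,\tfrac16]_{30}+I_2[\tfrac18,-\tfrac5{16},-\tfrac14]_{12}\Big)+(1\leftrightarrow2).
\]
Therefore
\[
F_1=\tfrac12\av{|\bh|^2\bh\cdot\bv}=-\tfrac3{64}\sigma(I_1-I_2)^2-\tfrac{13}{192}(I_1^3+I_2^3)-\tfrac{21}{128}\sigma p=-\tfrac{11}{96}\sigma^3+\tfrac{29}{128}\sigma p .
\]

\paragraph{The coefficient of $p^2$ in $F_2$ at $b=\frac12$.}
The polynomial $F_2$ is a linear combination of $\sigma^3$, $\sigma p$, $\sigma^4$, $\sigma^2p$ and $p^2$. The coefficient of $p^2$ is thus its value at $(I_1,I_2)=(1,-1)$. We substitute $B=(1,i)$ in the formulas above and extend all products bilinearly. This gives
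\begin{align*}
\bh\cdot\bh&=c_{02}-c_{20}+2i\,c_{11},\\
\bh\cdot\bv&=\tfrac7{12}(c_{20}+c_{02})-\tfrac5{48}(c_{40}+c_{04})+\tfrac58c_{22}+\tfrac{49i}{96}(c_{31}-c_{13}),\\
\bv\cdot\bv&=\tfrac1{1024}(c_{02}-c_{20})-\tfrac{179i}{384}c_{11}+\text{other nonconstant modes}.
\end{align*}
The modes $10$, $30$ and $12$ contribute $\frac3{64}$, $\frac{27}{512}$ and $-\frac{117}{4096}$ to the first term of \eqref{eq:F2}, and their mirror images contribute the same. The four terms of \eqref{eq:F2} add up to
\[
\frac{291}{2048}+\frac{1957}{6144}+\frac{719}{6144}+0=\frac{1183}{2048}.
\]

\paragraph{The two transitions.}
Let $\eps=\delta+|b-\frac12|$. We have $V(s)=F(\sigma,s\sigma^2)$, where $\sigma=\frac49+O(\eps)$ is the stationary point of the right side. Hence $V'(s)=\sigma^2F_p$, with
\[
F_p=-\frac\eta4+\frac{29}{128}\sigma\delta+O(\delta\eps),\qquad \frac{\mathrm d\eta}{\mathrm db}\Big|_{b=1/2}=8 .
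\]
In particular $\del_bV'=-2\sigma^2+O(\eps)$. By the implicit function theorem, $V'(s)$ has the sign of $b(s,\delta)-b$ for an analytic function
\[
b(s,\delta)=\tfrac12+\tfrac{29}{576}\delta+O(\delta^2).
\]
At a zero of $V'$ we have $F_p=F_\sigma=0$ and $\eps=O(\delta)$. There
\[
F_{\sigma\sigma}=\tfrac94+O(\delta),\qquad F_{\sigma p}=\tfrac{29}{128}\delta+O(\delta^2),\qquad F_{pp}=\tfrac{1183}{1024}\delta^2+O(\delta^3),
\]
and consequently
\[
V''=\sigma^4\,\frac{F_{\sigma\sigma}F_{pp}-F_{\sigma p}^2}{F_{\sigma\sigma}+O(\delta)}=2\sigma^4\Gamma\delta^2+O(\delta^3),\qquad \Gamma=\frac{1183}{2048}-\frac29\Big(\frac{29}{128}\Big)^2>0 .
\]
Thus $\del_sb(s,\delta)=\frac{16}{81}\Gamma\delta^2+O(\delta^3)>0$. The claims on $s_*$ follow with
\[
b_-(\delta)=b(0,\delta),\qquad b_+(\delta)=b(\tfrac14,\delta),\qquad c_0=\tfrac4{81}\Gamma .
\]
Finally, $\varkappa_1-\varkappa_2$ is analytic and antisymmetric in $I_1,I_2$. It therefore equals $(I_1-I_2)(\frac14+O(\eps))$, which gives the sign of $k_1-k_2$.\qed

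\end{document}
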